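\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Conjecture}{Conjecture}

\begin{document}
\title{Rationality for stable pairs on toric 3-folds\\ via integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
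We give a short proof of the theorem of Pandharipande and Pixton that
the equivariant descendent series for stable pairs on a nonsingular
toric 3-fold are rational in $q$. After multiplication by a suitable
polynomial in $q$, the ordinary localization formula yields a series
whose coefficients tend to $0$. The coefficients also lie in a lattice,
so all but finitely many vanish. No relative theory, wall-crossing, or
previously known case of rationality is used. The argument also confines
the poles to $0$ and to roots of unity of bounded order.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Descendents}
A stable pair on a nonsingular quasi-projective complex 3-fold $X$
consists of a pure 1-dimensional sheaf $F$ with proper support and a
section $\OO_X\to F$ which is surjective away from finitely many points.
The pairs with
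$$\chi(F)=n, \qquad [F]=\beta\in H_2(X,\Z), \qquad \beta\neq 0,$$
form a fine moduli space $P_n(X,\beta)$ equipped with a virtual class
\cite{pt}. Write $\FF$ for the universal sheaf on $X\times P_n(X,\beta)$
and $\pi_X,\pi_P$ for the two projections. The descendents of a
cohomology class $\gamma$ on $X$ are
$$\tau_i(\gamma)=\pi_{P*}\big(\pi_X^*\gamma\cdot\ch_{2+i}(\FF)\big),
\qquad i\geq 0 .$$
For projective $X$, an insertion $\DD=\prod_{j=1}^k\tau_{i_j}(\gamma_j)$
defines a Laurent series
$$\ZZ^X_\beta(\DD)=\sum_n q^n\int_{[P_n(X,\beta)]^{vir}}\DD\ .$$
Pandharipande and Thomas proposed the following in \cite{pt2}.

\begin{Conjecture}\label{conj}
Every series $\ZZ^X_\beta(\DD)$ is the expansion at $q=0$ of an element
of $\Q(q)$.
\end{Conjecture}

Suppose now that $X$ is toric\footnote{Toric 3-folds are
quasi-projective, but are not assumed to be compact. This is the setting
of \cite{pt2,PP}, see also \cite[Theorem 1]{survey}.}
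with dense torus $\T=(\C^*)^3$, and write
$$H^*_\T(\bullet,\Z)=\Z[s_1,s_2,s_3].$$
For $\gamma_j\in H^*_\T(X,\Q)$, equivariant integration (by residues if
$X$ is not compact) defines
$$\ZZ^X_\beta(\DD)^\T\in\Q(s_1,s_2,s_3)((q)).$$
Our purpose is to give a direct proof of the main result of
Pandharipande and Pixton in \cite{PP}.

\begin{Theorem}\label{main}
For every nonsingular toric 3-fold $X$, every nonzero class $\beta$, and
all $\gamma_j\in H^*_\T(X,\Q)$, the series
$\ZZ^X_\beta\big(\prod_{j=1}^k\tau_{i_j}(\gamma_j)\big)^\T$
is the expansion at $q=0$ of an element of $\Q(q,s_1,s_2,s_3)$.
\end{Theorem}

\subsection{Invariant cycles}
The {\em vertices} of $X$ are the $\T$-fixed points, and the {\em edges}
are the compact irreducible $\T$-invariant curves $C_e$. A $\T$-fixed
pair has a support cycle
$$z=\sum_e d_e\,C_e, \qquad d_e\geq 0,$$
which is locally constant on the fixed locus. An ample line bundle has
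positive degree on each edge, so only finitely many $z$ have class
$\beta$. Let $P_n(X,z)^\T$ be the part of the fixed locus with cycle
$z$, and let
$$\ZZ_z(\DD)=\sum_n q^n\int_{[P_n(X,z)^\T]^{vir}}
\frac{\DD}{\Eu(N^{vir})}\ ,$$
where $\Eu$ denotes the equivariant Euler class. The equality
\begin{equation}\label{cycles}
\ZZ^X_\beta(\DD)^\T=\sum_{[z]=\beta}\ZZ_z(\DD)
\end{equation}
is the virtual localization formula \cite{GP} if $X$ is projective, and
is the definition of the left side otherwise. Let
$$\Phi_d(q)=\prod_{k=1}^d\big(1-(-q)^k\big).$$
By \eqref{cycles}, Theorem \ref{main} follows from a sharper statement
about a single cycle.

\begin{Theorem}\label{refined}
Let $z=\sum_e d_eC_e$ be a nonzero effective invariant cycle on a
nonsingular toric 3-fold, and let $d=\max_e d_e$. For every insertion
$\DD$, there is an integer $N\geq0$ for which
$$\Phi_d(q)^N\cdot\ZZ_z(\DD)\ \in\ \Q(s_1,s_2,s_3)[q,q^{-1}].$$
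\end{Theorem}

The idea can be seen in the simplest vertex term of the localization
formula, the 1-leg vertex of degree 1 computed in \cite{pt2},
\begin{equation}\label{example}
(1+q)^{(s_2+s_3)/s_1}.
\end{equation}
The series \eqref{example} is not rational. However, once the $s_i$ are
given complex values, multiplication by a high power of $1+q$ makes its
coefficients tend to $0$. Unlike rationality, this weaker property can
be read off from the virtual normal weights, for any number of legs.
We will prove two statements.
\begin{enumerate}
\item[(i)] The coefficients of $\ZZ_z(\DD)$, after multiplication by one
common denominator, are polynomials in $\Z[s_1,s_2,s_3]$ of fixed degree.
\item[(ii)] At a generic point of $\C^3$, the coefficients of
$\Phi_d^N\cdot\ZZ_z(\DD)$ tend to $0$ if $N$ is large.
\end{enumerate}
A sequence in a lattice which tends to $0$ is eventually $0$, so
(i) and (ii) imply Theorem \ref{refined}.

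\subsection{Earlier work}
The proof of Theorem \ref{main} in \cite{PP} uses relative stable pairs
to regroup the localization formula into capped vertices and edges. An
induction through the geometry of $\mathcal{A}_n$-surfaces and Hirzebruch
surfaces then reduces the 2- and 3-leg capped descendent vertices to two
earlier rationality theorems. One concerns the 1-leg descendent vertex
and is proven by a cancellation of poles \cite{part1}. The other concerns
the theory without descendents \cite{moop} and depends on the quantum
cohomology of Hilbert schemes of $\mathcal{A}_n$-surfaces \cite{mo}.
None of these results or constructions is needed here. In exchange, we
make no claim about the capped vertex itself, whose rationality is a
further theorem of \cite{PP}.

Wall-crossing gives a second approach to Conjecture \ref{conj},
developed for Calabi-Yau 3-folds by Bridgeland \cite{bridge} and Toda
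\cite{toda}. It has recently been extended to descendents by Karpov and
Moreira \cite{KM} and by Anderson and Joyce \cite{AJ}, who also treat
the equivariant theory. Both extensions require $c_1(X)$ to be positive
on every effective summand of $\beta$, which often fails for toric $X$.
The results of Pardon \cite{pardon}, and those of Maulik and Ranganathan
for toric pairs \cite{MR}, concern primary insertions.

Theorem \ref{refined} places the nonzero poles at roots of unity, as
expected from \cite[Conjecture 5]{survey}. Since $\Phi_d$ does not
involve the $s_i$, Conjecture \ref{conj} for projective toric $X$
follows by setting $s_i=0$ in $\ZZ_\beta^X(\DD)^\T$.

\subsection{Plan of the paper}
In Section \ref{loc}, the fixed loci are arranged in finitely many
families, each indexed by the lattice points of an orthant. Statement
(i) is proven in Section \ref{integ}. Section \ref{symb} contains the
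elementary estimates which we require. They are applied in Section
\ref{rat} to prove statement (ii) and both Theorems.

\subsection{Acknowledgements}
Several ingredients are borrowed. The description of fixed pairs by
graded submodules is due to Pandharipande and Thomas
\cite[Section 2]{pt2}, and is phrased in terms of quiver Grassmannians
by Liu \cite{liu}. The character calculation of Section \ref{tang} is of
the kind introduced in \cite{mnop,pt2}. Lengths of columns of boxes
serve as summation variables in the 1-leg analysis of \cite{part1}.
Formula \eqref{tau0} is observed in \cite[Section 0.2]{PP}. The principle
that integrality and analytic control together force a power series to
be rational goes back to Fatou, P\'olya, and Carlson
\cite{fatou,polya,carlson}, though we need none of their theorems. The
estimates of Section \ref{symb} are modelled on the symbol classes of
pseudodifferential calculus.

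\section{Localization}\label{loc}

\subsection{Toric geometry}\label{toric}
We begin with two reductions for Theorem \ref{refined}. By localization
on $X$,
$$\tau_i(\gamma)=\sum_{\pp\in X^\T}
\frac{\gamma|_\pp}{\Eu(T_\pp X)}\,\tau_i(\pp),
\qquad \tau_i(\pp)=\ch_{2+i}(\FF|_\pp),$$
where $\FF|_\pp$ is the restriction in equivariant $K$-theory. Hence, we
may assume
$$\DD=\prod_{j=1}^k\tau_{i_j}(\pp_j), \qquad \pp_j\in X^\T.$$

Next, $X$ is an invariant open set of a nonsingular projective toric
3-fold: embed $X$ equivariantly in a projective space, and resolve the
singularities of the closure equivariantly. Pairs with cycle $z$ are
supported in $X$, so $\ZZ_z(\DD)$ is unchanged by the compactification.
{\em From now on, $X$ is projective, $z$ is fixed with class $\beta$,
and $\DD$ has the above form.}

Let $\N=\{0,1,2,\ldots\}$, and write $\epsilon_i$ for the standard basis
vectors of a lattice. Each vertex $\pp$ is the origin of an invariant
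chart
$$U_\pp=\operatorname{Spec}\C[x], \qquad \C[x]=\C[x_1,x_2,x_3].$$
Let $t_1,t_2,t_3$ be the tangent characters at $\pp$, with weights
$u_i=c_1(t_i)$. They form a basis of the character lattice of $\T$. The
monomial $x^w$ has character $t^{-w}$, and equivariant sheaves on $U_\pp$
are $\Z^3$-graded $\C[x]$-modules. The dependence on $\pp$ will be
suppressed in the notation. A {\em leg} $(\pp,i)$ is a vertex together
with one of its three axes.

\subsection{Virtual classes}\label{inputs}
The proof uses three general facts.
\begin{enumerate}
\item[(V1)] The scheme $P_n(X,\beta)$ is projective and has a
$\T$-equivariant perfect obstruction theory of virtual dimension
$\int_\beta c_1(X)$, see \cite{pt}. The virtual tangent class is
$$T^{vir}=\chi(\OO,\OO)-\chi(\II,\II), \qquad \II=[\OO]-[\FF],$$
where $\chi=R\pi_{P*}R\mathcal{H}om$. The equivariant virtual class is
defined with integer coefficients \cite{BF,GP}.
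\item[(V2)] The fixed part of the obstruction theory is a perfect
obstruction theory on the fixed subscheme, and \eqref{cycles} holds with
$N^{vir}$ equal to the moving part of $T^{vir}$, see \cite{GP}.
\item[(V3)] The virtual class of a projective scheme $Y$ with a perfect
obstruction theory depends only on the scheme $Y$ and the class
$T^{vir}_Y\in K^0(Y)$. Indeed, by Siebert's formula
\cite[Theorem 4.6]{siebert}, it is the part of dimension $\rk T^{vir}_Y$
of $c(T^{vir}_Y)^{-1}\cap c_F(Y)$, where $c_F(Y)$ is Fulton's canonical
class.
\end{enumerate}

\subsection{Fixed loci}
An invariant Cohen-Macaulay curve $C\subset X$ is determined by a Young
diagram for each edge, of size equal to the multiplicity of $C$ along
the edge. At a vertex $\pp$, define
$$M_i=\OO_C(U_\pp)[x_i^{-1}], \qquad M=M_1\oplus M_2\oplus M_3, \qquad
\one=(1,1,1)\in M.$$
We place the diagram $\lambda_i$ of the leg $(\pp,i)$ in
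$\{b\in\N^3\,|\,b_i=0\}$. Then $M_i$ has the basis
$$x^{b+k\epsilon_i}, \qquad b\in\lambda_i,\ \ k\in\Z,$$
and $\OO_C(U_\pp)=\C[x]\cdot\one$. We need the description of fixed
pairs from \cite{pt2} in families.

\begin{Lemma}\label{fixed}
Let $B$ be a connected scheme of finite type. To give a morphism
$B\to\bigsqcup_nP_n(X,\beta)^\T$ is to give an invariant Cohen-Macaulay
curve $C$ of class $\beta$ and, at each vertex, a finitely generated
graded $\C[x]\otimes\OO_B$-submodule
$$F\subset M\otimes\OO_B$$
which contains $\one$ and whose graded pieces
$F_w\subset M_w\otimes\OO_B$ are subbundles.
\end{Lemma}

\begin{proof}
Such a morphism is a $B$-flat equivariant family of stable pairs, with
$\T$ acting trivially on $B$. On $U_\pp\times B$, the sheaf is a finitely
generated graded module $F$. The pieces $F_w$ are coherent and flat over
$B$, hence are vector bundles.

On each fiber, the cokernel of the section has finite invariant support.
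So the section is surjective away from the vertices, and $F[x_i^{-1}]$
is a $B$-flat graded quotient of $\C[x][x_i^{-1}]\otimes\OO_B$. Since $B$
is connected, a flat quotient of $\OO_B$ is $\OO_B$ or $0$. Therefore
$$F[x_i^{-1}]=M_i\otimes\OO_B,$$
where $C$ is the support of any one fiber. By purity, the map
$F\to\bigoplus_iF[x_i^{-1}]$ is injective on each fiber, so the $F_w$ are
subbundles.

Conversely, inverting $x_i$ turns both $\C[x]\cdot\one$ and $M$ into
$M_i$. Submodules as in the statement therefore agree with
$\OO_C\otimes\OO_B$ away from the vertices, and glue to a flat
equivariant family with section $\one$. The fibers are pure since they
are locally submodules of $M$.
\end{proof}

\subsection{Shapes}\label{shapes}
The curve $C$ and the ranks $h(w)=\rk F_w$ at the vertices are locally
constant on the fixed locus. By Lemma \ref{fixed}, the open and closed
subscheme with given $C$ and $h$ is the subscheme
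$$Y\subset\prod_\pp\prod_{w\in\Z^3}\Gr\big(h(w),M_w\big)$$
cut out by the conditions
\begin{equation}\label{incidence}
\one\in F_0, \qquad x_iF_w\subset F_{w+\epsilon_i}.
\end{equation}
Only finitely many $w$ satisfy $\dim M_w>1$, and they all lie in $\N^3$.
In particular, almost all the factors are points.

If $w\in\N^3$ and $\dim M_w\leq1$, then $x^w\cdot\one$ spans $M_w$, so
$h(w)=\dim M_w$. For given $C$, the restriction of $h$ to $\N^3$
therefore has only finitely many possibilities.

If $w\notin\N^3$ and $M_w\neq0$, then $M_w$ is a line and
$w=b-k\epsilon_i$ for unique $i$, $b\in\lambda_i$, and $k\geq1$. The
remaining values of $h$ are thus recorded by the {\em slices} of the
legs,
$$S(k)=\{\,b\in\lambda_i\ |\ h(b-k\epsilon_i)=1\,\}, \qquad k\geq1.$$
Finite generation of $F$ means that $S(k)$ is empty for large $k$. The
conditions \eqref{incidence} with $w\notin\N^3$ say exactly that, on each
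leg,
\begin{enumerate}
\item[(a)] $S(1)\supset S(2)\supset S(3)\supset\cdots$,
\item[(b)] if $b\in S(k)$ and $b+\epsilon_j\in\lambda_i$, then
$b+\epsilon_j\in S(k)$,
\item[(c)] if $b\in S(1)$, then $F_b$ contains the vector $x^b\in M_i$.
\end{enumerate}
Conditions (a) and (b) are combinatorial, and (c) involves only the
largest slice. Hence, {\em the scheme $Y$ does not change when a
nonempty slice is repeated a different positive number of times.}

Define the {\em shape} of a fixed pair to consist of the curve $C$, the
restriction of $h$ to $\N^3$ at each vertex, and the set of distinct
nonempty slices on each leg. Only finitely many shapes occur for the
cycle $z$.

Fix a shape. Boxes on different legs will be regarded as distinct. Let
$S_1,\ldots,S_r$ be the distinct nonempty slices of all the legs
(possibly $r=0$), so
$$1\leq|S_j|\leq d.$$
Let $m_j+1$ be the number of occurrences of $S_j$. We have shown that the
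fixed locus of the given shape, for all $n$ together, is
$$\bigsqcup_{m\in\N^r}Y_m,$$
where every $Y_m$ is a copy of the same projective scheme $Y$.

\subsection{Formulas}
For $J\subset\{1,\ldots,r\}$, let $\ell_J(m)=\sum_{j\in J}(m_j+1)$. The
number of $k\geq1$ for which a box $b$ lies in $S(k)$ is
$$a_b=\ell_{J_b}(m), \qquad J_b=\{\,j\ |\ b\in S_j\,\}.$$
If $b$ and $b'$ lie on different legs, then $J_b$ and $J_{b'}$ are
disjoint. If they lie on the same leg, then one of $J_b,J_{b'}$ contains
the other by (a), so
\begin{equation}\label{nested}
a_b-a_{b'}=\pm\,\ell_J(m)
\end{equation}
for a sign and a subset $J$ which do not depend on $m$.

For a nontrivial character $t$ and $a\in\Z$, define the Laurent
polynomial
$$[a]_t=\frac{t-t^{a+1}}{1-t}\ .$$
If $a\geq0$, then $[a]_t=t+\cdots+t^a$. For all $a$ and $a'$,
\begin{equation}\label{identities}
\begin{gathered}
{[-a]_t}=-t\,[a]_{t^{-1}}, \qquad (1-t)\,[a]_{t^{-1}}=t^{-a}-1,\\
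t^{-a'}[a]_t=[a-a']_t-[-a']_t\ .
\end{gathered}
\end{equation}

Let $\FF_m$ be the universal sheaf on $X\times Y_m=X\times Y$. The graded
pieces with $w\in\N^3$ define a subsheaf $\FF_+\subset\FF_m$, which is
flat over $Y$ and independent of $m$. Filtering the quotient by degree,
we find
\begin{equation}\label{class}
[\FF_m]=[\FF_+]+\sum_b\RR_b, \qquad
\RR_b=t^{-b}\,[a_b]_{t_i}\,[\OO_\pp]
\end{equation}
in $K^0_\T(X\times Y)$. The sum is over all boxes, and $(\pp,i)$ is the
leg of $b$. If $n_+$ is the Euler characteristic of the fibers of
$\FF_+$, then the pairs in $Y_m$ have Euler characteristic
\begin{equation}\label{euler}
n=n_++\sum_ba_b=n_++\sum_{j=1}^r|S_j|\,(m_j+1).
\end{equation}

\section{Integrality}\label{integ}

\subsection{Primary insertions}
We will separate the cycles in \eqref{cycles} by the insertions
$\tau_0(\pp)$.

\begin{Lemma}\label{scalar}
On $P_n(X,z)^\T$, the class $\tau_0(\pp)$ is the scalar
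\begin{equation}\label{tau0}
v_\pp(z)=d_1u_2u_3+d_2u_1u_3+d_3u_1u_2\ \in\Z[s_1,s_2,s_3],
\end{equation}
where $d_i$ is the multiplicity of $z$ along the leg $(\pp,i)$. The
scalars $v_\pp(z)$, for $\pp\in X^\T$, determine $z$.
\end{Lemma}

\begin{proof}
Since $\OO_\pp|_\pp=\prod_i(1-t_i^{-1})$ has Chern character starting in
degree 3, multiples of $[\OO_\pp]$ do not contribute to
$\ch_2(\FF|_\pp)$. Up to such a multiple, the class of $\FF$ on $U_\pp$
is that of $\bigoplus_{w\in\N^3}M_w$. The latter module is filtered by
twists of the structure sheaves of the axes, with the $i^{th}$ axis
occurring $d_i$ times. Each twist of the first axis contributes
$$\ch_2\big(t^{-b}(1-t_2^{-1})(1-t_3^{-1})\big)=u_2u_3,$$
and similarly for the other two. The last claim holds because $u_2u_3$,
$u_1u_3$, and $u_1u_2$ are linearly independent.
\end{proof}

\subsection{Denominators}

\begin{Proposition}\label{lattice}
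There exist a nonzero $G\in\Z[s_1,s_2,s_3]$ and an integer $\delta$ such
that every $q$-coefficient of $G\cdot\ZZ_z(\DD)$ is a homogeneous
polynomial of degree $\delta$ in $\Z[s_1,s_2,s_3]$, possibly zero.
\end{Proposition}

\begin{proof}
For each effective invariant cycle $z'\neq z$ of class $\beta$, choose a
vertex $\pp(z')$ at which the scalars \eqref{tau0} of $z$ and $z'$
differ. Let
$$\Pi=\prod_{z'}\Big(\tau_0\big(\pp(z')\big)-v_{\pp(z')}(z')\Big).$$
By Lemma \ref{scalar}, $\Pi$ vanishes on the fixed loci with cycle other
than $z$, and restricts to a nonzero scalar $\Pi(z)\in\Z[s_1,s_2,s_3]$ on
those with cycle $z$. By (V2),
$$\Pi(z)\cdot\ZZ_z(\DD)=\sum_nq^n\int_{[P_n(X,\beta)]^{vir}}\Pi\cdot\DD\ .$$

By Newton's identities, $k!\ch_k$ is a universal integer polynomial in
the Chern classes for $k\geq1$. Hence, there is a positive integer $H$,
independent of $n$, for which $H\cdot\Pi\cdot\DD$ is a homogeneous integer
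polynomial in the $s_i$ and the equivariant Chern classes of the
$\FF|_\pp$. By (V1), its integral lies in $\Z[s_1,s_2,s_3]$ and has degree
$$\delta=\deg(\Pi\cdot\DD)-\int_\beta c_1(X),$$
which is also independent of $n$. We take $G=H\cdot\Pi(z)$.
\end{proof}

\section{Symbols}\label{symb}

\subsection{Definition}
For a function $f$ on $\N^r$, let
$$\Delta_jf(m)=f(m+\epsilon_j)-f(m), \qquad
\Delta^\alpha=\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}.$$
A function $f$ from $\N^r$ to a finite dimensional complex vector space
is a {\em symbol} if there is a constant $c\geq0$ satisfying
\begin{equation}\label{symbol}
\Delta^\alpha f(m)=O\Big(\prod_{j=1}^r(1+m_j)^{c-\alpha_j}\Big)
\qquad\text{for all }\alpha\in\N^r.
\end{equation}
The implied constant may depend on $\alpha$, but $c$ may not. A function
on $\N^r$ is {\em eventually constant} if, for some $L$, it depends only
on the numbers $\min(m_j,L)$.

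\begin{Lemma}\label{closure}
\begin{enumerate}
\item[\rm(i)] Polynomials and eventually constant functions are symbols.
\item[\rm(ii)] Sums of symbols, and products of symbols under any bilinear
map, are symbols.
\item[\rm(iii)] If $g$ is a symbol on $\N^k$ and
$J_1,\ldots,J_k\subset\{1,\ldots,r\}$ are disjoint (possibly empty), then
$g(\ell_{J_1},\ldots,\ell_{J_k})$ is a symbol on $\N^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For polynomials, take $c$ to be the degree. If $f$ is eventually
constant, then $\Delta^\alpha f$ is bounded, and vanishes as soon as
$m_j\geq L$ for some $j$ with $\alpha_j>0$. So we may take $c=0$. Part
(ii) follows from the Leibniz rule
$$\Delta^\alpha(fg)(m)=\sum_{\alpha'\leq\alpha}\binom{\alpha}{\alpha'}\,
\Delta^{\alpha'}f(m)\cdot\Delta^{\alpha-\alpha'}g(m+\alpha').$$

In (iii), the operator $\Delta_j$ acts as the $\nu^{th}$ difference
operator on $g$ if $j\in J_\nu$, and acts as $0$ if $j$ lies in no
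$J_\nu$. For $J=J_\nu$ and $j\in J$, we have
$$1+m_j\ \leq\ 1+\ell_J\ \leq\ (1+r)\prod_{i\in J}(1+m_i).$$
Therefore
$$(1+\ell_J)^{c-\sum_{j\in J}\alpha_j}
=O\Big(\prod_{j\in J}(1+m_j)^{c-\alpha_j}\Big),$$
and \eqref{symbol} for $g$ implies \eqref{symbol} for the composition.
\end{proof}

\subsection{Examples}
Up to a sign, the Euler class of the virtual normal bundle will be built
from symbols of two kinds.

\begin{Lemma}\label{gamma}
Let $A$ be a finite dimensional commutative $\C$-algebra, and let $\rho$
be an $A$-valued rational function of one variable with $\rho(\infty)=1$.
If $g:\N\to A$ satisfies $g(a+1)=\rho(a)g(a)$ for all large $a$, then $g$
is a symbol.
\end{Lemma}

\begin{proof}
Choose a submultiplicative norm on $A$. For large $a$,
$$\Delta g=(\rho-1)\,g, \qquad \Delta^k(\rho-1)=O(a^{-1-k}).$$
In particular, $\|g(a+1)\|\leq(1+c/a)\|g(a)\|$ for some $c\geq0$, so
$g=O(a^c)$. If $\Delta^jg=O(a^{c-j})$ for all $j\leq k$, the Leibniz rule
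yields
$$\Delta^{k+1}g=\Delta^k\big((\rho-1)\,g\big)=O(a^{c-k-1}).$$
The Lemma follows by induction on $k$.
\end{proof}

\begin{Lemma}\label{elliptic}
Let $u,v,v'\in\C$, with $v$ and $v'$ linearly independent over $\R$. Let
$\eta=\pm1$. A function $g:\N^2\to\C$ which equals $(u+av+a'v')^\eta$
outside a finite set of points $(a,a')$ is a symbol.
\end{Lemma}

\begin{proof}
Changing finitely many values does not affect \eqref{symbol}, so the case
$\eta=1$ is clear. Let $\eta=-1$. By the independence of $v$ and $v'$,
the modulus $|u+av+a'v'|$ is bounded below by a positive multiple of
$1+a+a'$ for all real $a,a'\geq0$ outside a bounded set. There, the
partial derivative $\partial^\alpha$ of $(u+av+a'v')^{-1}$ is
$$O\big((1+a+a')^{-1-\alpha_1-\alpha_2}\big)
=O\big((1+a)^{-\alpha_1}(1+a')^{-\alpha_2}\big).$$
The difference $\Delta^\alpha$ is a weighted average of
$\partial^\alpha$ over $[a,a+\alpha_1]\times[a',a'+\alpha_2]$, so
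satisfies the same bound.
\end{proof}

\subsection{Summation}

\begin{Lemma}\label{summation}
Let $f:\N^r\to\C$ be a symbol. For large $N$, the coefficients of
$$\prod_{j=1}^r(1-y_j)^N\cdot\sum_{m\in\N^r}f(m)\,y^m$$
are absolutely summable.
\end{Lemma}

\begin{proof}
Let $N\geq c+2$, and extend $f$ by $0$ to $\Z^r$. The coefficient of $y^m$
is
$$\big(\Delta_1^N\cdots\Delta_r^Nf\big)(m_1-N,\ldots,m_r-N).$$
Let $J=\{\,j\,|\,m_j\geq N\}$. Expand the operators $\Delta_j^N$ with
$j\notin J$, and discard the terms with a negative argument. What remains
is a linear combination, with boundedly many terms and bounded
coefficients, of values
$$\Big(\prod_{j\in J}\Delta_j^N\Big)f(m'), \qquad m'\in\N^r,$$
where $m'_j=m_j-N$ for $j\in J$ and $m'_j<N$ for $j\notin J$. By
\eqref{symbol}, the coefficient of $y^m$ is
$O\big(\prod_{j=1}^r(1+m_j)^{-2}\big)$.
\end{proof}

\section{Rationality}\label{rat}

\subsection{Generic weights}
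We evaluate the equivariant parameters $(s_1,s_2,s_3)$ at a point
$\sigma\in\C^3$. Call $\sigma$ {\em generic} if
\begin{enumerate}
\item[(G1)] the weight of every nontrivial character of $\T$ is nonzero
at $\sigma$,
\item[(G2)] at every vertex, any two of
$u_1(\sigma),u_2(\sigma),u_3(\sigma)$ are linearly independent over $\R$.
\end{enumerate}
The conditions exclude countably many proper real algebraic subsets of
$\C^3$, so generic points are dense. By (G1), every term of the
localization formula can be evaluated at $\sigma$. Condition (G2) will
control the interaction of different legs.

\begin{Proposition}\label{decay}
Let $\sigma$ be generic. For all sufficiently large $N$, the
$q$-coefficients of $\Phi_d^N\cdot\ZZ_z(\DD)|_\sigma$ are absolutely
summable.
\end{Proposition}

Since there are finitely many shapes, we may prove Proposition
\ref{decay} for the contribution of each separately. In Sections
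\ref{tame}--\ref{integration}, we fix a generic $\sigma$ and a shape, and
follow the notation of Section \ref{loc}.

\subsection{Tame classes}\label{tame}
Let $A=H^{even}(Y,\C)$. Since $\T$ acts trivially on $Y$, a class
$E\in K^0_\T(Y)$ is a finite sum $\sum_\xi E_\xi\,\xi$ over characters,
with $E_\xi\in K^0(Y)$. Let $E^{fix}$ be the term of the trivial
character. The Euler class of the moving part, evaluated at $\sigma$, is
\begin{equation}\label{eulerclass}
\Eu_\sigma(E)=\prod_{\xi\neq1}\ \sum_{i\geq0}\,
c_i(E_\xi)\ w_\xi^{\,\rk E_\xi-i},
\end{equation}
where $w_\xi\in\C^*$ is the weight of $\xi$ at $\sigma$. Ranks are taken
on each connected component of $Y$. The map $\Eu_\sigma$ is a homomorphism
from $K^0_\T(Y)$ to the group of units of $A$.

A function $E:\N^r\to K^0_\T(Y)$ is {\em tame} if $E^{fix}$ is eventually
constant and both $\Eu_\sigma(E)$ and $\Eu_\sigma(E)^{-1}$ are symbols.
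By Lemma \ref{closure}, the tame functions form an additive group which
contains the constants.

\begin{Lemma}\label{generators}
The following functions of $m$ are tame:
\begin{enumerate}
\item[\rm(i)] $E\cdot[\pm\ell_J]_t$, where $E\in K^0_\T(Y)$ is a constant
class of rank $0$ and $t$ is a nontrivial character,
\item[\rm(ii)] $\xi\cdot t_i^{\ell_J}\,t_k^{-\ell_{J'}}$, where $\xi$ is a
character, $t_i$ and $t_k$ are distinct tangent characters at a vertex,
and $J$ and $J'$ are disjoint.
\end{enumerate}
\end{Lemma}

\begin{proof}
Substitution of the functions $\ell_J$ preserves eventual constancy, and
preserves symbols by Lemma \ref{closure}(iii). So we may replace $\ell_J$
and $\ell_{J'}$ by independent variables $a,a'\in\N$.

In (i), the first identity of \eqref{identities} reduces the minus sign
to the plus sign. We have
$$E\cdot[a+1]_t=E\cdot[a]_t+E\,t^{a+1}.$$
For large $a$, the class $E\,t^{a+1}$ has no fixed part. Moreover, by
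\eqref{eulerclass}, both $\Eu_\sigma(\pm E\,t^{a+1})$ are then given by
$A$-valued rational functions of $a$. These take the value $1$ at
$\infty$ because $E$ has rank $0$. Lemma \ref{gamma} applies.

In (ii), the character $\xi\,t_i^at_k^{-a'}$ is trivial for at most one
pair $(a,a')$, so the fixed part is eventually constant. At all other
pairs, the Euler class is
$$c_1(\xi)|_\sigma+a\,u_i(\sigma)-a'\,u_k(\sigma).$$
Lemma \ref{elliptic} applies by (G2).
\end{proof}

\subsection{Virtual tangent class}\label{tang}
Let $T^{vir}_m\in K^0_\T(Y)$ be the restriction of $T^{vir}$ to $Y_m$.

\begin{Lemma}\label{tangent}
The fixed part of $T^{vir}_m$ is eventually constant, and
$$(-1)^{\sum_ba_b}\,\Eu_\sigma(T^{vir}_m)^{-1}$$
is a symbol.
\end{Lemma}

\begin{proof}
Let $\II_+=[\OO]-[\FF_+]$, a class of rank 1 independent of $m$. By (V1)
and \eqref{class},
\begin{multline}\label{expansion}
T^{vir}_m=\big(\chi(\OO,\OO)-\chi(\II_+,\II_+)\big)\\
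+\sum_b\big(\chi(\II_+,\RR_b)+\chi(\RR_b,\II_+)\big)
-\sum_{b,b'}\chi(\RR_{b'},\RR_b).
\end{multline}
The first term is constant. The Koszul resolution of $\OO_\pp$ gives
$$\chi(\II_+,\OO_\pp)=(\II_+|_\pp)^\vee, \qquad
\chi(\OO_\pp,\II_+)=-t_1t_2t_3\cdot\II_+|_\pp\,,$$
$$\chi(\OO_\pp,\OO_\pp)=(1-t_1)(1-t_2)(1-t_3).$$

Consider first the linear term of a box $b$ on the leg $(\pp,i)$. Write
$a=a_b$. The classes
$$E=t^{-b}\,(\II_+|_\pp)^\vee, \qquad E'=t_1t_2t_3\,E^\vee$$
have rank 1, and
\begin{align*}
\chi(\II_+,\RR_b)+\chi(\RR_b,\II_+)
&=E\,[a]_{t_i}-E'\,[a]_{t_i^{-1}}\\
&=(E-1)[a]_{t_i}-(E'-1)[a]_{t_i^{-1}}
+\big([a]_{t_i}-[a]_{t_i^{-1}}\big).
\end{align*}
The first two summands are tame by Lemma \ref{generators}(i). The third
has no fixed part and has Euler class $(-1)^a$.

To finish, we show that all the quadratic terms are tame. They vanish for
boxes at different vertices. Let $b$ and $b'$ lie on the legs $(\pp,i)$
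and $(\pp,k)$, and write $a=a_b$ and $a'=a_{b'}$. Then
$$\chi(\RR_{b'},\RR_b)
=t^{b'-b}\,[a]_{t_i}\,[a']_{t_k^{-1}}\,(1-t_1)(1-t_2)(1-t_3).$$
If $i\neq k$ and $l$ is the remaining index, \eqref{identities} gives
$$\chi(\RR_{b'},\RR_b)
=t^{b'-b}\,t_i\,(1-t_l)\,(1-t_i^a)\,(t_k^{-a'}-1).$$
Since $J_b$ and $J_{b'}$ are disjoint, each of the eight monomials is
tame by Lemma \ref{generators}(ii). If $i=k$, \eqref{identities} gives
$$\chi(\RR_{b'},\RR_b)=\Big(t^{b'-b}\prod_{l\neq i}(1-t_l)\Big)\cdot
\Big([a-a']_{t_i}-[-a']_{t_i}-[a]_{t_i}\Big).$$
The first factor has rank $0$, so the product is tame by \eqref{nested}
and Lemma \ref{generators}(i).
\end{proof}

As a check, suppose $C$ is the reduced first axis near $\pp$. There is a
single box at $\pp$, and its linear and quadratic terms in
\eqref{expansion} sum to $[a]_{t_1}+t_2t_3[-a]_{t_1}$. The inverse Euler
class is $\binom{(u_2+u_3)/u_1}{a}$, in agreement with \eqref{example}.

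\subsection{Integration}\label{integration}
We now prove Proposition \ref{decay}. Define
$$f(m)=(-1)^{\sum_ba_b}\int_{[Y_m]^{vir}}
\frac{\DD|_\sigma}{\Eu_\sigma(T^{vir}_m)}\ \in\C.$$
There are three ingredients.
\begin{enumerate}
\item[$\bullet$] By (V2) and (V3), the class $[Y_m]^{vir}\in H_*(Y,\C)$
depends only on the fixed part of $T^{vir}_m$. It is eventually constant
by Lemma \ref{tangent}.
\item[$\bullet$] The inverse Euler class, together with the sign, is a
symbol by Lemma \ref{tangent}.
\item[$\bullet$] For a box $b$ on the leg $(\pp,i)$, we have
$$\RR_b|_\pp=t^{-b}\,(t_i^{a_b}-1)\prod_{l\neq i}(1-t_l^{-1}),$$
and $\RR_b$ restricts to $0$ at the other vertices. Each component of
$\ch(\RR_b|_\pp)$ is polynomial in $a_b$. By \eqref{class}, the
restriction of $\DD|_\sigma$ to $Y_m$ is an $A$-valued polynomial in $m$.
\end{enumerate}
By Lemma \ref{closure}, $f$ is a symbol. By \eqref{euler}, the
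contribution of the shape to $\ZZ_z(\DD)|_\sigma$ is
$$q^{n_+}\,y_1\cdots y_r\sum_{m\in\N^r}f(m)\,y^m,
\qquad y_j=(-q)^{|S_j|}.$$
Since $1\leq|S_j|\leq d$, each $1-y_j$ divides $\Phi_d$. Absolute
summability of the coefficients is preserved by the substitution
$y_j=(-q)^{|S_j|}$ and by multiplication by Laurent polynomials in $q$.
Proposition \ref{decay} therefore follows from Lemma \ref{summation}.
\qed

\subsection{Proof of Theorems \ref{main} and \ref{refined}}
Let $G$ and $\delta$ be as in Proposition \ref{lattice}. Let $W$ be the
finite dimensional space of homogeneous polynomials of degree $\delta$ in
$\C[s_1,s_2,s_3]$. Since generic points are dense, we can find finitely
many generic points $\sigma_1,\ldots,\sigma_\nu$ for which the evaluation
map
$$W\to\C^\nu$$
is injective. Choose $N$ large enough for Proposition \ref{decay} to hold
at all of them, and write
$$G\cdot\Phi_d^N\cdot\ZZ_z(\DD)=\sum_n g_n\,q^n .$$

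Since $\Phi_d\in\Z[q]$, Proposition \ref{lattice} shows that each $g_n$
lies in $W$ and has integer coefficients. By Proposition \ref{decay},
$g_n(\sigma_i)\to0$ as $n\to\infty$ for every $i$. Hence $g_n\to0$ in
$W$, and integrality forces $g_n=0$ for all large $n$. Also, $g_n=0$ for
all sufficiently negative $n$, by \eqref{euler} and the finiteness of the
set of shapes. Dividing by $G$ proves Theorem \ref{refined}. Theorem
\ref{main} follows by taking the finite sum \eqref{cycles}. \qed

\end{document}
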